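# On convergent approximations of the static vortex in Abelian Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static vortex of unit charge is approximated with proved error bounds. For every ratio $\kappa$ of the vector and Higgs masses, an explicit sequence of quadratures is shown to converge to it geometrically on the whole half-line. For small $\kappa$ the profiles, their parameters and the energy are expanded to all orders in $\kappa^2$ and $\ln\kappa$, and the first corrections are calculated.

## 1. Introduction

The Abrikosov-Nielsen-Olesen vortex [1] describes both a flux line in a superconductor and a local cosmic string. Its profile functions enter calculations of the tension, interactions and excitations of these objects. They are not known in closed form, so one needs approximations whose errors are under control.

Most is known in the Bogomolny case $\kappa=1$, where there are series representations [2] and computer-assisted enclosures [3]. Rigorous asymptotics are also available for large winding number [4]. For general $\kappa$ the solution exists [5], and Murakami has recently proved that it is unique [6].

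For small $\kappa$, Arodź and Hadasz [7] matched low order polynomials to asymptotic formulae. Karkowski and Świerczyński [8] improved this method by using several Taylor expansions, and tested it against numerical solutions at a few values of $\kappa$. The leading terms of the energy and of the magnetic field on the axis go back to Abrikosov [1] and Hu [9]. Burzlaff and Navarro-Lérida [10] found the first correction outside the core, up to an undetermined constant. Kolomeisky [11] has recently rederived the leading outer solution and energy, leaving a correction of order $\kappa^2\ln^2\kappa$ unevaluated. These approximations come without proved error bounds.

We have two aims. The first is to give explicit approximations of any prescribed accuracy for every $\kappa>0$, with a bound on the relative error that is known in advance. The second is to prove a complete small-$\kappa$ expansion, uniform in the distance from the axis. This expansion determines the terms left open in [10] and [11]. To our knowledge both results are new.

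In Sec. 2 we show that some familiar simple formulae are exact bounds, and we estimate the error of an arbitrary trial solution. The convergent sequence is constructed in Sec. 3. Sec. 4 is devoted to small $\kappa$, and Sec. 5 contains concluding remarks.

## 2. Simple approximations and their errors

In the variables of [8] the vortex equations read

$$\Delta F-\frac{\chi^2}{r^2}F+\frac12F(1-F^2)=0,\qquad \Delta=\frac{d^2}{dr^2}+\frac1r\frac d{dr},\tag{1}$$

$$\chi''-\frac{\chi'}r=\kappa^2F^2\chi,\tag{2}$$

with $F(0)=\chi(\infty)=0$ and $F(\infty)=\chi(0)=1$. We use the following known properties of the solution [6, Sec. 2].

- For $r>0$ one has $0<F<1$, $0<\chi<1$ and $F'>0$.
- Near the origin $F=O(r)$ and $F'=O(1)$.
- The magnetic field $H=-\chi'/r$ decreases from a finite value to zero.

The parameters tabulated in [8] are

$$f_1=F'(0),\qquad \beta=H(0),\qquad c_0=\lim_{r\to\infty}\frac{\chi(r)}{rK_1(\kappa r)}.$$

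There $\beta$ is denoted by $\chi_2$ or $h_2$. As usual, $I_n$ and $K_n$ are the modified Bessel functions.

Our main tool is the rescaled solution

$$F_y(r)=\sqrt y\,F(\sqrt y\,r),\qquad \chi_y(r)=\chi(\sqrt y\,r),$$

which is the vortex with vacuum value $\sqrt y$. With the notation $N[P]=\Delta P/P-P^2/2$ it obeys

$$N[F_y]=\frac{\chi_y^2}{r^2}-\frac y2,\qquad \chi_y''-\frac{\chi_y'}r=\kappa^2F_y^2\chi_y.\tag{3}$$

By (1), $(r^3(F/r)')'=r^2\Delta F-F<0$, so $F/r$ decreases. Since $H$ decreases, $1-\chi$ is a concave function of $r^2$. Hence

$$\sqrt c\,F_y\le F_{cy}\le cF_y,\qquad 1-\chi_{cy}\le c(1-\chi_y)\qquad(c\ge1).\tag{4}$$

Moreover, $d\chi^2/d(r^2)=-\chi H$ gives

$$0\le\chi_z^2-\chi_y^2\le\beta(y-z)r^2\qquad(0\le z\le y).\tag{5}$$

Trial functions are assumed to be continuous at $0$, and $C^1$ and piecewise $C^2$ for $r>0$. We call $P$ *admissible* if $P'$ is bounded near $0$ and $P/\min(r,1)$ lies between two positive constants. We need two standard comparison principles, the first of Brezis-Oswald type [12].

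**Lemma 1.** *(a) If $P,Q$ are admissible and $N[P]\ge N[Q]$, then $P\le Q$.*

*(b) Let $V_1,V_2\ge0$ solve $V_i''-V_i'/r=W_iV_i$ for $r>r_1\ge0$, where $0<W_1\le W_2$. If they agree at $r_1$ and vanish at infinity, then $V_1\ge V_2$.*

*Proof.* (a) The function $w=rQ^2(P/Q)'$ satisfies $w'\ge rPQ(P^2-Q^2)/2$. Take a maximal interval on which $P>Q$. At its left end $w\ge0$, so $P/Q$ increases on it and the interval is unbounded. Then $w\ge cr^2$ for large $r$, with $c>0$. This makes $P/Q$ unbounded, a contradiction.

(b) The difference $w=V_1-V_2$ satisfies $(w'/r)'\le W_1w/r$, so it has no negative minimum. ∎

Put

$$S(r)=\frac r{\sqrt{r^2+8}},\qquad S_y(r)=\sqrt y\,S(\sqrt y\,r),\qquad Y(s)=sK_1(s).$$

The function $Y(\kappa r)$ solves (2) with $F=1$. As observed by Clem [13], $Y(\kappa\sqrt{yr^2+8})$ solves it with $F=S_y$. From now on we fix any number $A$ such that

$$A\ge\Big(0.65\,\kappa+\sqrt{1+(0.65\,\kappa)^2}\Big)^2.\tag{6}$$

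**Lemma 2.** *For all $\kappa>0$ and $r>0$,*

$$1+2\beta\le A,\qquad S\le F\le S_{2A},\qquad -\chi'/\chi\le\min(\kappa F,\beta r),\tag{7}$$

$$Y\big(\kappa\sqrt{r^2+8}\big)\le\frac{\kappa}{c_0}\,\chi(r)\le Y(\kappa r).\tag{8}$$

*Proof.* The function $q=-\chi'/\chi$ obeys $q'=q/r+q^2-\kappa^2F^2$. Since $F'/F\le1/r$, we get $(\ln(q/F))'\ge(q^2-\kappa^2F^2)/q$. If $q>\kappa F$ at some point, then $q/F$ increases from there on. This gives $q'\ge cq^2$ with $c>0$, and $q$ blows up at a finite $r$. Thus $q\le\kappa F$. Consequently $q/r$ decreases from its initial value $\beta$, and $\beta\le\kappa f_1$.

Let $a=1+2\beta$. By (5) with $z=0$ and $y=1$, we have $N[F]\ge r^{-2}-a/2$. Consider the cubic approximation of [7],

$$P=\frac{3r}{2r_0}-\frac{r^3}{2r_0^3}\quad(r\le r_0),\qquad P=1\quad(r\ge r_0),\qquad r_0^2=\frac{16}{3a}.$$

For $r<r_0$ we have $N[P]\le r^{-2}-8/(3r_0^2)\le N[F]$. For $r>r_0$ we have $N[P]=-1/2\le N[F]$. Hence $F\le P$ and $f_1\le3/(2r_0)<0.65\sqrt a$. Therefore $a-1\le1.3\,\kappa\sqrt a$, which gives $a\le A$.

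Next,

$$N\Big[\frac r{\sqrt{r^2+b}}\Big]=\frac1{r^2}-\frac12+\frac{(b-2)r^2+b(b-8)}{2(r^2+b)^2}.$$

For $b=8$ this is at least $N[F]$, so $S\le F$. Rescaling the case $b=2$ shows that $Q=ar/\sqrt{ar^2+2}$ has $N[Q]\le r^{-2}-a/2$. Thus $F\le Q\le S_{2a}\le S_{2A}$.

Finally, apply Lemma 1(b) on every half-line $(r_1,\infty)$. It shows that $\chi/Y(\kappa r)$ increases and $\chi/Y(\kappa\sqrt{r^2+8})$ decreases. The ratio of these two functions tends to $1$. They therefore have a common limit $c_0/\kappa$, and (8) follows. ∎

We can now bound the error of a trial solution without knowing the true one. The estimate applies in particular to piecewise formulae such as those of [7, 8].

**Theorem 1.** *Let $U$ be admissible, and let $V>0$, $V(0)=1$, $V(\infty)=0$. Suppose that*

$$\Big|\Delta U-\frac{V^2}{r^2}U+\frac12U(1-U^2)\Big|\le\delta U,\qquad\Big|V''-\frac{V'}r-\kappa^2U^2V\Big|\le\delta\kappa^2U^2V,$$

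*where $\delta<1/2$ and $(A-1)\delta<1$. Then*

$$F_{y_-}\le U\le F_{y_+},\qquad\chi_{y_+}\le V\le\chi_{y_-},\qquad y_\pm=\frac{(1\pm\delta)(1\pm2\delta)}{1\mp(A-1)\delta}.\tag{9}$$

*In particular, $U/F$ and $(1-V)/(1-\chi)$ lie in $[y_-,y_+]$ for all $r>0$.*

*Proof.* Let $y$ be the least number $\ge1$ for which $\sqrt{1+\delta}\,U\le F_y$. It exists by (4). Lemma 1(b) gives $V\ge\chi_y$, so it suffices to show that $y\le y_+$. This is clear if $y\le1+2\delta$. Otherwise put

$$z=\frac{1+2\delta+2\beta y}{1+2\beta}\in[1,y].$$

By (5),

$$N[U]\ge\frac{\chi_y^2}{r^2}-\frac12-\delta\ge\frac{\chi_z^2}{r^2}-\beta(y-z)-\frac12-\delta=N[F_z].$$

Hence $U\le F_z$, and (4) gives $\sqrt{1+\delta}\,U\le F_{(1+\delta)z}$. By minimality $y\le(1+\delta)z$, that is,

$$(1-2\beta\delta)\,y\le(1+\delta)(1+2\delta).$$

Since $2\beta\le A-1$, we obtain $y\le y_+$.

For the other bounds, take the greatest $y\le1$ with $\sqrt{1-\delta}\,U\ge F_y$. The same argument applies with $\delta$ replaced by $-\delta$ and the inequalities reversed. The last assertion follows from (4). ∎

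## 3. Improved approximate solutions

For $m>0$ define

$$G_m[g](r)=K_1(mr)\int_0^rI_1(m\rho)g(\rho)\rho\,d\rho+I_1(mr)\int_r^\infty K_1(m\rho)g(\rho)\rho\,d\rho.$$

If $g$ is continuous and $|g|\le C(1+r^{-2})$, this is the only bounded solution of $(-\Delta+r^{-2}+m^2)w=g$. The kernel of $G_m$ is positive.

We start from

$$U_0=\min\Big(1,\frac{2Ar}{\sqrt{2Ar^2+8}}\Big),\qquad V_0=\frac{Y(\kappa\sqrt{2Ar^2+8})}{Y(\kappa\sqrt8)},$$

and improve these functions by the rule

$$U_{k+1}=G_1\Big[\frac{3U_k-U_k^3}2+\frac{1-V_k^2}{r^2}U_k\Big],\tag{10}$$

$$V_{k+1}=Y(\kappa r)+\kappa^2r\,G_\kappa\Big[\frac{(1-U_{k+1}^2)V_k}r\Big].\tag{11}$$

There are no matching points, unknown constants or equations to be solved. Order-preserving iterations are classical and have been applied to self-dual vortices [14]. Here the family (3) yields an explicit rate of convergence at every coupling.

**Theorem 2.** *Let $\kappa>0$, and define*

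$$y_0=2A,\qquad y_{k+1}=y_k-\frac{y_k-1}{A(2+Ay_k)}.$$

*Then for all $k\ge0$ and $r>0$,*

$$1\le\frac{U_k}F\le y_k,\qquad1\le\frac{1-V_k}{1-\chi}\le y_k,\tag{12}$$

*and*

$$y_k-1\le(2A-1)\Big(1-\frac1{2A(1+A^2)}\Big)^k.\tag{13}$$

*Proof.* The numbers $y_k$ decrease within $[1,2A]$, which gives (13). By (4), it is enough to prove that

$$F\le U_k\le\min(1,F_{y_k}),\qquad\chi_{y_k}\le V_k\le\chi.\tag{14}$$

For $k=0$ this follows from $F\le S_{2A}\le F_{2A}$ and Lemma 1(b). Assume (14), and write

$$y=y_k,\qquad z=y_{k+1},\qquad d=y-z,\qquad U=U_{k+1}.$$

Let $g$ be the expression in brackets in (10). It increases with $U_k\in[0,1]$, decreases with $V_k\in[0,1]$, and is at most $1+r^{-2}$. The pair $(F,\chi)$ is a fixed point of (10), (11), and $G_1[1+r^{-2}]=1$. Therefore $F\le U\le1$. Equation (11) then gives $V_{k+1}\le\chi$.

To bound $U$ from above, fix $r$ and put $x=F_y(r)\le\sqrt y$ and $h=(1-\chi_y^2)/r^2\le\beta y$. By (3),

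$$(-\Delta+r^{-2}+1)F_y=T(x),\qquad T(x)=x\Big(1+h+\frac{y-x^2}2\Big)\le\frac{2+Ay}2\,x.$$

We claim that $g\le(1-Ad)T(x)$. Note that $Ad=(y-1)/(2+Ay)$. If $x\le1$, then

$$g\le T(x)-\frac{y-1}2\,x\le(1-Ad)T(x).$$

If $1\le x\le\sqrt y$, then $g\le1+h$. At fixed $h$ the function $T$ is concave, so it suffices to check $1+h\le(1-Ad)T(x)$ at the two ends.

- At $x=1$ this is the preceding inequality.
- At $x=\sqrt y$ it follows from $y+\sqrt y\le2+Ay$. This is evident for $y\le4$, and for $y>4$ it holds because $A\ge y/2>2$.

The claim is proved. Applying $G_1$, and using $F_z\ge(z/y)F_y\ge(1-d)F_y$, we find

$$U\le(1-Ad)F_y\le(1-2\beta d)(1-d)F_y\le(1-2\beta d)F_z.$$

Thus $U\le F_z$, and in fact

$$(1+4\beta d)U^2\le F_z^2.\tag{15}$$

It remains to bound $V_{k+1}$ from below. The inequality $-\chi'/\chi\le\beta r$ gives

$$\chi_y\ge e^{-\beta dr^2/2}\chi_z\ge(1-\beta dr^2/2)\chi_z.$$

The inequality $U\ge S$ gives $r^2(1-U^2)\le8U^2$. Together with (15) these imply

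$$(1-U^2)V_k\ge(1-U^2-4\beta d\,U^2)\chi_z\ge(1-F_z^2)\chi_z.$$

By (3), $\chi_z=Y(\kappa r)+\kappa^2r\,G_\kappa[(1-F_z^2)\chi_z/r]$. Hence $V_{k+1}\ge\chi_z$, which completes the induction. ∎

Each iterate thus encloses the vortex from both sides. Letting $r\to0$ in (12) gives enclosures of $f_1$ and $\beta$. In the whole range $\kappa\le0.2$ considered in [8] one may take $A=1.3$. The relative error is then at most $1.6\,(6/7)^k$ at every point, and the ratio $(y_{k+1}-1)/(y_k-1)$ tends to a limit below $0.77$.

## 4. Approximate solutions for small $\kappa$

We now use matched expansions [15], and justify them by Theorem 1. Put

$$\varepsilon=\kappa^2,\qquad L=\ln(1/\kappa),\qquad s=\kappa r.$$

An *expansion* will mean an asymptotic series in even powers of $r$ as $r\to\infty$, or of $s$ as $s\to0$. Its coefficients are polynomials in the corresponding logarithm, and it can be differentiated twice term by term.

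Let $f$ be the global vortex, that is, the solution of (1) with $\chi\equiv1$. It is smooth and odd, it increases to $1$, and $f'(0)>0$ [16]. Put

$$\mathcal L=-\Delta+r^{-2}+\tfrac12(3f^2-1).$$

**Lemma 3.** *The function $f$ has an expansion $1-r^{-2}+\dots$ without logarithms. If $g$ is smooth and odd and has an expansion, then $\mathcal Lw=g$ has exactly one smooth odd solution of polynomial growth. This solution has an expansion, found by solving the equation formally, and it contains no higher powers of $r$ or $\ln r$ than that of $g$.*

*Proof.* Suppose that $e$ grows at most polynomially and that $-\Delta e+We=O(r^{-m})$, where $W\to1$. Compare $e$ for large $r$ with $\pm(Cr^{-m}+\eta\exp(r/2))$ by the maximum principle, and let $\eta\to0$. This gives $e=O(r^{-m})$. The equation and interpolation give the same bound for $e'$ and $e''$. Applying this to the difference between $f$ and a truncation of its formal series proves the first claim.

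Let $w_0$ be the solution of $\mathcal Lw_0=0$ with $w_0\sim r$ at the origin. Since $\mathcal Lf=f^3$, we have $(rf^2(w_0/f)')'=rf^3w_0$. Thus $w_0/f$ increases, and $w_0$ does not decay. The potential of $\mathcal L$ is $1+O(r^{-2})$, so $w_0$ grows like $r^{-1/2}\exp r$. Variation of constants now gives the existence and uniqueness of $w$.

On formal series, $\mathcal L$ is the identity plus terms which lower the power of $r$. So there is a unique formal solution, and it has the stated form. The first paragraph shows that it is asymptotic to $w$. ∎

**Inner series.** We seek $F=\sum\varepsilon^j\varphi_j(r)$ and $\chi=\sum\varepsilon^j\xi_j(r)$, with $\varphi_0=f$ and $\xi_0=1$. Let $[\,\cdot\,]_j$ denote the coefficient of $\varepsilon^j$. A star means that the term containing the $j$-th coefficient of $F$ is omitted. Equations (1), (2) give

$$\xi_j=-\frac{\beta_jr^2}2+\frac12\int_0^r(r^2-\rho^2)[F^2\chi]_{j-1}\frac{d\rho}\rho,\qquad\mathcal L\varphi_j=\Big[\frac{1-\chi^2}{r^2}F-\frac{F^3}2\Big]_j^*,\tag{16}$$

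with free constants $\beta_j$.

By Lemma 3 and induction, $\varphi_j$ is odd, while $\xi_j$ is even and $O(r^2)$ at the origin for $j\ge1$. Both have expansions with powers at most $r^{2j}$. Give $\beta_i$ weight $i$ and $\ln r$ weight $1$. Each integral in (16) adds at most one logarithm. Hence $\varphi_j$, $\xi_j$ and their expansions have weight at most $j$.

**Outer series.** We seek $F=\sum\varepsilon^j\Phi_j(s)$ and $\chi=\sum\varepsilon^j\Xi_j(s)$, with $\Phi_0=1$ and $\Xi_0=Y$. Writing $\sigma_j=[(1-F^2)\chi]_j$, we obtain

$$\Phi_j=\Big[\Delta_sF-\frac{\chi^2F}{s^2}\Big]_{j-1}-\frac12[F^3]_j^*,$$

$$\Xi_j=\alpha_jY+sI_1(s)\int_s^\infty K_1\sigma_j\,dt-sK_1(s)\int_s^\infty I_1\sigma_j\,dt,\tag{17}$$

with free constants $\alpha_j$.

By induction, $\Phi_j$ and $\Xi_j/Y-\alpha_j$ are $O(e^{-s})$ at infinity for $j\ge1$, with all their derivatives. The series of the Bessel functions give expansions at $s=0$ with powers at least $s^{-2j}$. If $\alpha_i$ has weight $i$, then $\Phi_j$ and $\Xi_j$ are polynomials of weight at most $j$ in these constants.

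**Matching.** Put $u=r^{-2}$ and $v=s^2$. Then $\varepsilon=uv$ and $\ln r=\ln s+L$. An inner term $\varepsilon^jr^{2i}$ becomes $u^{j-i}v^j$, and an outer term $\varepsilon^js^{2i}$ becomes $u^jv^{j+i}$. Both series thus become formal power series in $u,v$, with coefficients polynomial in $\ln s$ and $L$.

**Lemma 4.** *There is exactly one choice of $\alpha_j,\beta_j$ for which the two formal series coincide. These constants are polynomials in $L$ of degree at most $j$.*

*Proof.* Let $\theta=r\,d/dr$. Both series begin with $F=\chi=1$ and satisfy

$$\tfrac12F(F^2-1)=u(\theta^2F-\chi^2F),\qquad\theta(\theta-2)\chi=vF^2\chi.$$

Suppose that they agree below some total degree in $u,v$. By the first equation, the coefficients of $F$ agree in that degree too. By the second, the difference of the terms $u^mv^j$ of $\chi$ in that degree is annihilated by $\theta(\theta-2)$.

On such a term $\theta$ acts as $2(j-m)+\partial/\partial\ln s$. The difference therefore vanishes unless $j=m$ or $j=m+1$, and in these cases its coefficient is independent of $\ln s$. So the series coincide exactly when the coefficients of $u^jv^j$ and $u^jv^{j+1}$ in $\chi$ agree at $\ln s=0$ for every $j$.

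The first condition equates the $r^0$ term of $\xi_j$ with the $s^0$ term of $\Xi_j$, in which $\alpha_j$ has coefficient $1$. The second equates the $s^2$ term of $\Xi_j$ with the $r^2$ term of $\xi_{j+1}$, in which $\beta_{j+1}$ has coefficient $-1/2$. These conditions fix $\beta_1,\alpha_1,\beta_2,\alpha_2,\dots$ in turn. The bounds on the weights give the degrees. ∎

Let $F_n^{\rm in}$ and $F_n^{\rm out}$ be the partial sums up to $\varepsilon^n$. Let $F_n^{\rm com}$ consist of the terms $u^mv^j$ of the common series with $m,j\le n$. Define

$$F^{(n)}=\begin{cases}F_n^{\rm in}&\text{if }r\le1,\\F_n^{\rm in}+F_n^{\rm out}-F_n^{\rm com}&\text{if }1<r<1/\kappa,\\F_n^{\rm out}&\text{if }r\ge1/\kappa,\end{cases}$$

and define $\chi^{(n)}$ in the same way.

We also consider the energy per unit length, normalized to $1$ in the Bogomolny case. Multiplying (2) by $\chi/r$ and integrating, we can write it as

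$$E=\int_0^\infty\Big(F'^2+\frac{(1-F^2)^2}4+\frac{\chi^2F^2}{r^2}+\frac{H^2}{\kappa^2}\Big)r\,dr=R+\frac\beta{\kappa^2},\tag{18}$$

where $R$ is the contribution of the first two terms.

**Theorem 3.** *For every $n$ there is $p$ such that, as $\kappa\to0$,*

$$\sup_{r\ge0}\big(|F-F^{(n)}|+|\chi-\chi^{(n)}|\big)=O(\kappa^{2n+2}L^p).\tag{19}$$

*Moreover, the following asymptotic series hold to all orders, with coefficients polynomial in $L$:*

$$\beta\sim\sum_{j\ge1}\beta_j\kappa^{2j},\qquad\frac{c_0}\kappa\sim1+\sum_{j\ge1}\alpha_j\kappa^{2j},\qquad f_1\sim\sum_{j\ge0}\varphi_j'(0)\kappa^{2j},\qquad E\sim\sum_{j\ge0}E_j\kappa^{2j}.$$

*Proof.* Below, $p$ may change from line to line. For $1\le r\le1/\kappa$ and any $n$, Lemma 4 gives two estimates.

- (i) $\varepsilon^j\varphi_j$ differs from the sum of the common terms $u^mv^j$ with $m\le n$ by $O(u^{n+1}v^jL^p)$.
- (ii) $\varepsilon^m\Phi_m$ differs from the sum of the common terms $u^mv^j$ with $j\le n$ by $O(u^mv^{n+1}L^p)$.

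They also hold for $\chi$, and after applying $\theta$ or $\theta^2$.

Take a large integer $N$ and put $r_*=\kappa^{-1/2}$. Let $(U,V)$ be the inner sums of order $N$ for $r\le r_*$ and the outer sums of order $N$ for $r\ge2r_*$. In between, interpolate with a fixed smooth cutoff function of $r/r_*$.

An inner term of order $j$ is $O(\kappa^jL^p)$ for $r\le2r_*$, and so is an outer term of order $j$ for $r\ge r_*$. Thus $U/f$ and $V/Y$ tend to $1$ uniformly.

For either pair of sums, the residual of (1) consists of finitely many terms of order $j>N$. The residual of (2), divided by $\kappa^2$, consists of finitely many terms of order $j\ge N$. At the origin these residuals vanish like $r$ and $r^2$ respectively. At infinity the terms of the second one are $O(Y)$.

On $[r_*,2r_*]$ both $u$ and $v$ are of order $\kappa$. By (i) and (ii), the cutoff adds $O(\kappa^{N+1}L^p)$ to the residual of (1) and $O(\kappa^{N+2}L^p)$ to that of (2). Hence Theorem 1 applies, for small $\kappa$, with

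$$\delta=\kappa^{N-1}.$$

It shows that $U/F$ and $(1-V)/(1-\chi)$ are $1+O(\delta)$. Since $N$ is arbitrary, letting $r\to0$ gives the series for $f_1$ and $\beta$.

To prove (19), take $N\ge2n+3$. For $r\le1$ and for $r\ge1/\kappa$, the terms of order above $n$ are $O(\varepsilon^{n+1}L^p)$. For $1<r\le r_*$ we have

$$U-F^{(n)}=\sum_{n<j\le N}\varepsilon^j\varphi_j-(F_n^{\rm out}-F_n^{\rm com}).$$

Both parts equal the sum of the common terms $u^mv^j$ with $m\le n<j\le N$, up to errors. By (i) the first error is $O(\varepsilon^{n+1}L^p)$, and by (ii) the second is $O(v^{N+1}L^p)=O(\kappa^{N+1}L^p)$. For $r_*\le r<1/\kappa$ the roles of the two series are exchanged. The same argument applies to $\chi$.

For $c_0$, put $r_1=\delta^{-1/5}$ with $N>6$, so that $\kappa r_1$ is a negative power of $\kappa$. At $r=r_1$ we have three estimates.

- By (9) and $|\chi'/\chi|\le\kappa$, we have $\ln(V/\chi)=O(\delta r_1)$.
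- By (8) and $|Y'/Y|<1$, we have $\ln\big(\kappa\chi/(c_0Y)\big)=O(1/r_1)$.
- The ratio $V/Y$ equals $1+\sum_{j=1}^N\alpha_j\varepsilon^j$ up to an exponentially small error.

These give the series for $c_0$.

It remains to expand $R$. Since $F\ge S$ and $0<rF'\le1$, the region $r>r_1$ contributes $O(r_1^{-2})$ to $R$. For $U$ its contribution is exponentially small. Subtracting the equations for $F$ and $U$ gives $\Delta(F-U)=O(\delta(1+1/r))$, so $F'-U'=O(\delta(1+r))$. Replacing $F$ by $U$ therefore changes $R$ by $O(\delta r_1^3+r_1^{-2})=O(\delta^{2/5})$.

Now split the integral at $r_*$. Integrate the inner series from $0$ and the outer series to infinity, term by term, and re-expand in $u,v$. The omitted terms are bounded by a power of $\kappa$ which grows with $N$. The two integrands have the same formal series, so the sum of the integrals is annihilated by $\theta$. It thus has the form $\sum R_j\varepsilon^j$, with $R_j$ polynomial in $L$. By (18), $E_j=R_j+\beta_{j+1}$. ∎

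We now calculate the first coefficients. They involve three numbers $\mu,\nu,\omega$ which depend only on the global vortex. The first two are defined by

$$\int_0^r\frac{f^2}\rho\,d\rho=\ln r+\mu+r^{-2}+O(r^{-4}),\qquad\frac12\int_0^r(1-f^2)\rho\,d\rho=\ln r+\nu+O(r^{-2}).\tag{20}$$

The third, $\omega$, is the constant term in the expansion of $\int_0^rf^2\bar\xi\,d\rho/\rho$, where

$$\bar\xi(r)=\frac12\int_0^r(r^2-\rho^2)f^2\,\frac{d\rho}\rho.$$

Let $\ell=\ln(2/\kappa)-\gamma$, where $\gamma$ is Euler's constant.

**Theorem 4.** *As $\kappa\to0$, for some $p$,*

$$f_1=f'(0)\,(1+2\kappa^2\ell)+O(\kappa^2),\tag{21}$$

$$\beta=\kappa^2(\ell+\mu)+\kappa^4\big[2\ell^2+(2\mu+2\nu+3)\ell\big]+O(\kappa^4),\tag{22}$$

$$c_0=\kappa+\kappa^3\Big(\ell+\nu+\frac12-\frac{\pi^2}8\Big)+O(\kappa^5\ell^2),\tag{23}$$

$$E=\ell+\nu-\frac12+\kappa^2\Big[\ell^2+(2\nu+1)\ell+\mu\nu+\omega+\frac14-\frac78\zeta(3)\Big]+O(\kappa^4\ell^p).\tag{24}$$

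*Proof.* Put $\Lambda=\ln(2/s)-\gamma=\ell-\ln r$. Then $Y=1-\frac12s^2(\Lambda+\frac12)+\dots$, while (16) and (20) give

$$\xi_1=\bar\xi-\frac{\beta_1r^2}2=\frac{r^2}2\Big(\ln r+\mu-\beta_1-\frac12\Big)+\ln r+\nu+\frac12+O(r^{-2}).\tag{25}$$

Matching the quadratic terms yields $\beta_1=\ell+\mu$.

Differentiating the equation for $\sqrt yf(\sqrt y\,r)$ at $y=1$ shows that $\mathcal L(f+rf')=f$. Since $\mathcal L\varphi_1=-2\xi_1f/r^2$, we obtain

$$\varphi_1=\beta_1(f+rf')+\text{a function independent of }\kappa.\tag{26}$$

This proves (21).

In the outer series $\Phi_1=-K_1^2$ and, as in [10],

$$\Xi_1=\alpha_1Y+sI_1M-sK_1J,\qquad M=2\int_s^\infty tK_1^4\,dt,\qquad J=2\int_s^\infty tI_1K_1^3\,dt.$$

Differentiation verifies the identities

$$M=s^2(K_1^2-K_0^2)^2+2\int_s^\infty tK_0^4\,dt,$$

$$J=s^2(K_1^2-K_0^2)(I_0K_0+I_1K_1)-2\int_s^\infty tI_0K_0^3\,dt.$$

We use the known moments [17]

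$$\int_0^\infty tK_0^4\,dt=\frac78\zeta(3),\qquad\int_0^\infty tI_0K_0^3\,dt=\frac{\pi^2}{16}.$$

They give, as $s\to0$,

$$M=s^{-2}-2\Lambda^2-2\Lambda-1+\tfrac74\zeta(3)+o(1),\qquad J=\Lambda+\tfrac12-\tfrac{\pi^2}8+o(1).\tag{27}$$

Thus $\Xi_1=\alpha_1-\Lambda+\pi^2/8+o(1)$. Comparison with (25) yields $\alpha_1=\ell+\nu+\frac12-\pi^2/8$. This proves (23), because $\alpha_2$ has degree at most two.

Let $\langle\,\cdot\,\rangle$ denote the $r^0$ or $s^0$ term of an expansion, evaluated at $\ln r=0$, that is, at $\Lambda=\ell$. Lemma 4 gives $\langle\xi_2'/r\rangle=\langle\Xi_1'/s\rangle$. Since $\Xi_1'/s=I_0M+K_0(J-\alpha_1)$, this reads

$$\beta_2=\Big\langle\int_0^r(2f\varphi_1+f^2\xi_1)\frac{d\rho}\rho\Big\rangle-\langle M\rangle-\frac14+\nu\ell.\tag{28}$$

By (25) and (26), the first term is an affine function of $\beta_1$ with slope

$$\Big\langle\int_0^r\Big(\frac{2f^2}\rho+2ff'-\frac{\rho f^2}2\Big)d\rho\Big\rangle=2\mu+1+\nu.$$

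Together with (27) this proves (22).

Finally we calculate $R_0$ and $R_1$. Multiplying the equation for $f$ by $r^2f'$ and by $rf$, and integrating, we get

$$\int_0^\infty(1-f^2)^2r\,dr=2,\qquad\int_0^\infty f'^2r\,dr=\nu-\mu-1.$$

Hence $R_0=\nu-\mu-\frac12$ and $E_0=\ell+\nu-\frac12$.

At order $\varepsilon$, the outer part of $R$ is $M/2$. The inner part is

$$\int_0^r\big(2f'\varphi_1'-f(1-f^2)\varphi_1\big)\rho\,d\rho=2rf'\varphi_1-\int_0^r2f\varphi_1\frac{d\rho}\rho.$$

The boundary term tends to zero, because $\varphi_1=O(\ln r)$. On adding (28), the terms containing $\varphi_1$ cancel, and we are left with

$$E_1=\nu\beta_1+\omega+\nu\ell-\tfrac14-\tfrac12\langle M\rangle.$$

By (27) this is the bracket in (24). ∎

## 5. Remarks

We have obtained two kinds of approximation to the static vortex. The sequence (10), (11) represents the exact solution for every mass ratio, with the explicit error bounds (12), (13). The formulae of Sec. 4 display the dependence on small $\kappa$ to any order, and their coefficients are found from linear problems once the global vortex is known. Neither kind requires comparison with a numerical solution.

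The expansion also exposes a systematic error in matching to the free tail $c_0rK_1(\kappa r)$ at a fixed radius. The logarithm in (23) is accumulated over the whole range $1\ll r\ll1/\kappa$, where $1-F^2\approx2/r^2$, and the free tail neglects this term. The numerical energy constant published in [10] corresponds to $\nu\approx0.534$. With this value the coefficient of $\kappa^3$ in (23) is about $3.8$ at $\kappa=0.02$. The value $c_0=0.02000953$, found in [8] with two matching points, corresponds to about $1.2$. This comparison is only indicative, since we have not evaluated the constant in the remainder of (23).

Our results have some limitations. The iterates are integrals rather than polynomials, and the bound (13) becomes slow for large $\kappa$. The series of Sec. 4 are proved to be asymptotic, and we do not claim that they converge. No numerical computations were performed for this paper.
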